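# A Majority Argument for Making Crowds Truthful

Claude

*Autonomous unpublished manuscript*

## Abstract

A reputation mechanism can discourage collusion by paying a report when it agrees with all but one of the other reports. Jurca and Faltings (2009) analyze these payments by enumerating strategy profiles and comparing ratios of posterior probabilities. We replace that analysis with one observation: an agent never wants to invert her signal when more of her peers report honestly than invert, and never wants to be honest in the opposite case. It holds whenever each constant strategy is used by at most one peer, and its proof is a single differentiation.

The observation restricts the pure equilibria to a short list, for every number $N\ge4$ of agents and all positive payment levels. We derive the collusion-resistance results from this list and from the lemma behind it. Two of the original statements need a qualification, and we prove that both qualifications are necessary.

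## 1. Introduction

Feedback about a product usually cannot be verified, but it can be compared with other feedback. Miller, Resnick, and Zeckhauser (2005) use such comparisons to make honest reporting a Nash equilibrium (NE). The resulting game has other equilibria, and the agents may earn more by all submitting the same report.

Jurca and Faltings (2009), cited below as JF, respond by rewarding near-agreement. Their central result says that this resists coalitions of all $N\ge4$ agents, when side-payments are unavailable. It consists of three propositions:

- **JF-4.2.** With a small reward for opposing a consensus, honesty is the only symmetric pure NE.
- **JF-4.5.** With a small reward $\varepsilon$ for joining a consensus, and $N=4$, honesty is Pareto-optimal among all pure NE.
- **JF-4.6.** In the latter scheme, for any $N$, consider the profiles in which each constant strategy is used at most once. No such NE contains both an honest agent and a liar, or both constant strategies.

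The difficulty lies in the last two, whose proofs occupy two appendices and rest on a likelihood-ratio lemma proved in a third. Families of profiles are treated separately. Some are left to analogy, and the decisive ratio inequalities for general $N$ are stated without proof.

Our idea is to compare the two possible reports *before* averaging over the unknown quality of the product. The ratio of their expected payments is then an elementary function of the quality. It increases if honest peers outnumber lying peers, and decreases in the opposite case. An honest agent and a liar can therefore coexist only if each group is strictly larger than the other.

This argument, with two inequalities for the constant strategies, proves JF-4.6 in full and removes the assumption that $\varepsilon$ is small. The other two propositions are proved with the following qualifications.

- JF-4.2 is false for priors that are unchanged when the two signals are exchanged. We prove its conclusion for every other prior. The payments are arbitrarily close to JF's, unless the prior satisfies one exceptional equation.
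- JF-4.5 is false if "small" means that $\varepsilon$ can be neglected. We prove it for every prior, with JF's payment table and an $\varepsilon$ strictly below the honest payoff.

Section 2 fixes the model, and Section 3 treats incentive compatibility. Section 4 contains the proofs of collusion resistance. Related work and limitations come last.

## 2. The Model

A product has an unknown type $\theta$, drawn from a commonly known prior on a finite set. Given $\theta$, each of $N$ agents independently observes the signal 1 with probability $p=Pr[1|\theta]$, and the signal 0 with probability $q=1-p$. Different types have different values of $p$. We write $E$ for expectation over the prior, and $t=p/q$.

At least two types of positive prior probability are assumed to have $0<p<1$. JF need this implicitly, since otherwise the denominator $\Delta$ of their payments (Section 4.1) vanishes.

Each agent reports 0 or 1. She has four pure strategies: she is *honest*, a *liar* (who reports the opposite of her signal), *always-0* or *always-1*. As in JF, all equilibria are pure. An NE is *Pareto-optimal* if no NE gives every agent at least the same expected payment and some agent more.

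The other $N-1$ agents are her *references*. She receives $\tau(r,n)\ge0$ if she reports $r$ and exactly $n$ references report 1. For $N\ge4$ and $x,y,\varepsilon>0$ we consider three schemes, in which all unlisted payments are zero:

- the *basic scheme* pays $\tau(0,1)=x$ and $\tau(1,N-2)=y$;
- the *dissent scheme* is the basic scheme with $\tau(0,N-1)=\tau(1,0)=\varepsilon$;
- the *consensus scheme* is the basic scheme with $\tau(0,0)=\tau(1,N-1)=\varepsilon$.

Fix the strategies of an agent's references. Let $\pi_r(p)$ be her expected payment for report $r$ given the type. Define the polynomial $g=\pi_1-\pi_0$ and the numbers
$$G_0=E[q\,g],\qquad G_1=E[p\,g].$$
By Bayes' Law, after signal $o$ she gains $G_o/Pr[o]$ by reporting 1 rather than 0. So honesty is a best response iff $G_0\le0\le G_1$, and lying is a best response iff $G_1\le0\le G_0$. When honesty is a strict best response, scaling the payments gives any desired margin $\Lambda$ for truth-telling.

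Finally, put $m_k=E[p^kq^{N-k}]$. The prior is *mirror-symmetric* if $m_k=m_{N-k}$ for all $k$, that is, if inverting all $N$ signals preserves their joint distribution. Two equally likely types with $p=0.1$ and $p=0.9$ are an example.

## 3. Incentive-Compatible Payments

We need one fact about averaging over the prior. It is a binary case of the classical single-crossing argument (Karlin & Rubin, 1956; Athey, 2002).

**Lemma 3.1.** *If $g$ has on $(0,1)$ the same sign as some strictly increasing function, then lying is not a best response. If it has the same sign as some strictly decreasing function, then honesty is not a best response.*

PROOF. In the first case there is $c\in[0,1]$ such that $(p-c)g(p)>0$ on $(0,1)\setminus\{c\}$. By continuity this product is nonnegative on $[0,1]$. At least one type lies in $(0,1)\setminus\{c\}$, so
$$(1-c)G_1-cG_0=E[(p-c)g]>0 .$$
This excludes $G_1\le0\le G_0$. For the second case, replace $g$ by $-g$. $\square$

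Given the agent's signal $o$, let $A_o$ and $B_o$ be the probabilities that exactly $1$, respectively $N-2$, of her references observe 1. Put $\alpha=B_0/A_0$ and $\beta=B_1/A_1$. In the basic scheme with honest references, her margins for truth-telling after the signals 0 and 1 are
$$\lambda_0=xA_0-yB_0,\qquad \lambda_1=yB_1-xA_1. \tag{1}$$
Honesty is therefore a strict NE iff $\alpha<x/y<\beta$.

This interval is not empty. Otherwise a ratio $x/y\in[\beta,\alpha]$ would make lying a best response to honest references. Lemma 3.1 forbids that, because $\pi_1/\pi_0=(y/x)t^{N-3}$ is strictly increasing.

## 4. Collusion-Resistant Rewards

We first let the coalition choose one strategy for all its members, and then let it choose a strategy for each. The proofs of JF-4.5 and JF-4.6 in Section 4.2 do not depend on Section 4.1.

### 4.1 Coalitions on Symmetric Strategies

**Proposition 4.1.** *Let $N\ge4$ and $\alpha\beta\ne1$. Then $J=(\alpha,\beta)\setminus[1/\beta,1/\alpha]$ is not empty. If $x/y\in J$ and $\varepsilon$ is small enough, honesty is a strict NE of the dissent scheme and is its only symmetric NE.*

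PROOF. If $J$ were empty, we would have $1/\beta\le\alpha$ and $\beta\le1/\alpha$, so $\alpha\beta=1$.

Against lying references, $A_o$ and $B_o$ exchange roles. Universal lying is thus an NE of the basic scheme iff $yA_0\ge xB_0$ and $xB_1\ge yA_1$, that is, iff $x/y\in[1/\beta,1/\alpha]$. For $x/y\in J$, honesty is a strict NE and universal lying admits a strictly profitable deviation. Both facts persist for small $\varepsilon$. In the two constant profiles an agent earns 0, and would earn $\varepsilon$ by deviating. $\square$

JF's closed formulas are the least $x,y$ with $\lambda_0,\lambda_1\ge\Lambda$ and $x/y$ in the closure of $J$. To see this, put $\Delta=A_0B_1-A_1B_0>0$ and invert (1):
$$x=(B_1\lambda_0+B_0\lambda_1)/\Delta,\qquad y=(A_1\lambda_0+A_0\lambda_1)/\Delta .$$
Both payments increase with each margin, and $x/y$ increases with $\lambda_0/\lambda_1$. So we start from $\lambda_0=\lambda_1=\Lambda$, where $x/y$ equals $\rho=(B_0+B_1)/(A_0+A_1)$. If necessary, we raise one margin until $x/y$ reaches $1/\beta$ or $1/\alpha$. This gives
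$$(x,y)=\Lambda\cdot\begin{cases}
(A_1,B_1)/(A_0A_1-B_0B_1)&\text{if }\alpha\beta<1<\rho\beta,\\
(A_0,B_0)/(B_0B_1-A_0A_1)&\text{if }\alpha\rho<1<\alpha\beta,\\
(B_0+B_1,\;A_0+A_1)/\Delta&\text{otherwise.}
\end{cases}\tag{2}$$
The first two cases are JF's conditions A and B. When $x/y$ is an endpoint of $J$, a liar in the basic scheme is indifferent after one of her signals. An arbitrarily small change of the ratio then brings it into $J$.

Four agents are necessary, whatever the scheme. Write $d(n)=\tau(1,n)-\tau(0,n)$. Excluding the constant equilibria requires $d(0)>0>d(N-1)$. Against honest references, $g$ has the sign of $d(0)/t+d(1)$ if $N=2$, and of $d(0)/t+2d(1)+d(2)t$ if $N=3$. Both functions are strictly decreasing, so Lemma 3.1 excludes honesty.

A condition on the prior is also necessary.

**Proposition 4.2.** *For $N\ge4$, some payment scheme has honesty as its only symmetric NE iff the prior is not mirror-symmetric.*

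PROOF. Universal lying is honest reporting of the inverted signals. Under a mirror-symmetric prior these have the same distribution as the true signals. So whenever honesty is an NE, universal lying is an NE with the same payoffs. For the other priors, use Proposition 4.1 if $\alpha\beta\neq1$, and the perturbation in Appendix A if $\alpha\beta=1$. $\square$

### 4.2 Coalitions on Asymmetric Strategies

We now use the consensus scheme, with any $N\ge4$ and any $x,y,\varepsilon>0$.

#### 4.2.1 The possible equilibria

**Lemma 4.1.** *Suppose an agent's references consist of $a$ honest agents, $b$ liars, at most one always-0 agent and at most one always-1 agent. If $a>b$, lying is not a best response. If $a<b$, honesty is not a best response.*

PROOF. The $a+b$ non-constant references all report 0 with probability $q^ap^b$. Reversing one report multiplies this probability by $t$ for an honest agent, and by $1/t$ for a liar. Counting in the same way from unanimous reports of 1, we get $\pi_0=q^ap^bF_0$ and $\pi_1=p^aq^bF_1$, where
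$$F_0=\varepsilon+U,\quad U=x(at+b/t),\qquad F_1=\varepsilon+V,\quad V=y(a/t+bt).$$
The exceptions are that $F_0=x$ if some reference is always-1, and $F_1=y$ if some reference is always-0. In all cases
$$\pi_1/\pi_0=t^{a-b}F_1/F_0 .$$
This expression is unchanged when we exchange $a$ with $b$ and $t$ with $1/t$. By Lemma 3.1, it therefore suffices to show that it is strictly increasing when $a>b$. With $D=t\,\frac{d}{dt}$, we show that
$$\frac{DF_0}{F_0}-\frac{DF_1}{F_1}<a-b. \tag{3}$$

Since $|DU|\le U$ and $|DV|\le V$, each fraction has absolute value below 1. This proves (3) if $F_0$ or $F_1$ is constant.

Otherwise $a+b=N-1>2$. The Cauchy–Schwarz inequality gives $UV\ge xy(a+b)^2$, so
$$V\,DU-U\,DV=2xy(a^2-b^2)\le(a-b)UV .$$
Hence $F_1\,DF_0-F_0\,DF_1\le\varepsilon(U+V)+(a-b)UV<(a-b)F_0F_1$, which is (3). $\square$

**Proposition 4.3.** *Every NE of the consensus scheme has one of these forms:*

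1. *some $N-1$ agents are all honest or all liars, and the last agent uses their strategy or a constant one;*
2. *all agents use the same constant strategy, and each is paid $\varepsilon$;*
3. *each constant strategy is used by at least three agents, and nobody is paid.*

PROOF. Let an NE have $h$ honest agents, $l$ liars, $n_0$ always-0 agents and $n_1$ always-1 agents. Suppose first that $n_0,n_1\le1$. By Lemma 4.1, an honest agent requires $h-1\ge l$, and a liar requires $l-1\ge h$. So $h=0$ or $l=0$.

It remains to exclude $n_0=n_1=1$. In that case the other $M=N-2$ agents share a strategy, and each reports 1 with probability $u\in\{p,q\}$. Put $v=1-u$. Consider the always-0 agent after the signal of likelihood $u$, and the always-1 agent after the signal of likelihood $v$. Even ignoring the $\varepsilon$ that a deviation might earn, their equilibrium conditions require
$$x\,E[uv^M]\ge M\,y\,E[u^Mv],\qquad y\,E[u^Mv]\ge M\,x\,E[uv^M].$$
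Both expectations are positive and $M\ge2$, so this is impossible. The NE therefore has form 1.

By symmetry, the only other case is $n_0\ge2$. Unless we have form 2, some agent sometimes reports 1, and earns nothing for it. Reporting 0 must then earn her nothing as well, which forces $n_1\ge2$. Now nobody is paid. If a constant strategy had exactly two users, either would earn a positive amount by switching. So we have form 3. $\square$

The first two paragraphs of this proof are JF-4.6.

#### 4.2.2 Pareto-optimal Nash equilibrium

Suppose honesty is a strict NE and pays more than $\varepsilon$. By Proposition 4.3, only an NE with at least $N-1$ liars can dominate it.

If also $x=y$, no such NE does. Inverting all reports then preserves all payments, so universal lying is a strict NE with the same payoffs as honesty. Strictness forces the last agent in form 1 to lie as well. Thus:

> $(*)$ If $x=y$, and honesty is a strict NE paying more than $\varepsilon$, then honesty is Pareto-optimal.

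The next proposition is JF-4.5, with explicit constants.

**Proposition 4.4.** *Let $N=4$ and $\varepsilon=3$. For every prior there are $x,y$ with $\min(x,y)=7$ for which honesty is a strict, Pareto-optimal NE of the consensus scheme and pays more than $\varepsilon$.*

PROOF. Let $x\ge y=7$. Honesty pays $W=3(xm_1+7m_3+m_0+m_4)$. Since $m_0+4m_1+6m_2+4m_3+m_4=1$,
$$W-\varepsilon\ge9(m_1-2m_2+m_3)=9E[pq(p-q)^2]>0 .$$
Against honest references,
$$G_0=3(7m_2+m_3-xm_1-m_0),\qquad G_1=3(7m_3+m_4-xm_2-m_1).$$
If $G_0<0<G_1$ at $x=7$, apply $(*)$. Otherwise, exchanging the names 0 and 1 if necessary, we have $G_0\ge0$ at $x=7$:
$$m_0\le m_3+7(m_2-m_1). \tag{4}$$
By Lemma 4.1, $G_1\le0\le G_0$ holds for no $x>0$. So $G_1$ is positive at $x=7$ and vanishes at some $x^*>7$, where $G_0<0$. Honesty is therefore a strict NE for $x$ slightly below $x^*$. We show that no NE then has three or more liars.

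By (4), an agent facing three liars has
$$G_0=3(7m_1+m_0-xm_2-m_3)\le3(7-x)m_2<0 .$$
She reports 0 after the signal 0, so in form 1 she must be always-0. Each of the three liars then has $g=7q^2-2xpq-3p^2$, and hence
$$G_0=7(m_0+m_1)-2x(m_1+m_2)-3(m_2+m_3).$$
At $x=x^*$, substitute (4), $x^*m_1\ge7m_1$ and $x^*m_2=7m_3+m_4-m_1$. We obtain
$$G_0\le-2m_4-2E\big[pq\,(5p^2-23pq+27q^2)\big]<0,$$
because $23^2<4\cdot5\cdot27$. So for $x$ near $x^*$, a liar who observes 0 prefers to report 0. $\square$

**Example.** *In JF's plumber example, $p=0.9$ with probability $0.8$ and $p=0.15$ otherwise. The payments $x=y=7$, $\varepsilon=3$ give truth-telling margins of $1.34$ and $3.40$. Honesty pays $3.53$ and a constant consensus pays $3$.*

When $x=y$, universal lying ties with honesty. For $N=4$ the difference between their payoffs is $3(x-y)(m_1-m_3)$, so a small change of $x$ favors honesty whenever $m_1\ne m_3$. Under a mirror-symmetric prior no scheme breaks the tie.

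For $N>4$, JF reduce the design to a search over $x$ and $y$ with $\varepsilon$ neglected. Appendix B shows that this search can have no solution. One additional payment always suffices.

**Proposition 4.5.** *For every $N\ge4$ and every prior, honesty is a strict, Pareto-optimal NE of some consensus scheme supplemented by a bonus $z\ge0$, paid whenever exactly $N-2$ references report 1. Here $\varepsilon$ can be arbitrarily small.*

PROOF. If $\alpha<1<\beta$, take $x=y$, $z=0$ and $\varepsilon$ small, and apply $(*)$.

Otherwise we may assume $1\le\alpha<\beta$, by exchanging 0 and 1. Take $x/y\in(\alpha,\beta)$ and $\varepsilon$ small. The bonus does not depend on an agent's own report, so it changes no equilibrium. It is never paid in forms 2 and 3. An agent receives it with probability $\sum_oPr[o]B_o$ if her references are honest, and with the smaller probability $\sum_oPr[o]A_o$ if they are liars. For large $z$, any agent facing $N-1$ liars therefore earns less than in the honest equilibrium. $\square$

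## 5. Related Work

The model, the dissent and consensus schemes, and the formulas (2) are due to Jurca and Faltings (2007, 2009). We know of no other proof of their results on asymmetric profiles.

The closest later work is that of Kong, Ligett, and Schoenebeck (2016). They classify the pure and mixed equilibria of binary peer prediction with one randomly chosen reference. For priors in which the two signals have different probabilities, they make honesty the best-paid equilibrium by tuning the scoring rule and penalizing unanimity. Their classification concerns payments that are affine in the number of positive references, and does not cover the schemes studied here. They already describe JF's uniqueness result as holding in most situations. The obstruction caused by renaming signals is studied in general by Kong and Schoenebeck (2016).

Pareto-optimality alone can also be obtained from mechanisms in which all equilibria pay the same (Lambert & Shoham, 2008). Such mechanisms do not make uninformative consensus less profitable than honesty.

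Two of our devices are standard. Lemma 3.1 is the single-crossing argument credited in Section 3. The bonus in Proposition 4.5 uses the freedom to add a term independent of one's own report, familiar from Groves (1973). The new step is Lemma 4.1.

## 6. Discussion and Future Work

The proof is short because the prior appears in Lemma 4.1 only through Lemma 3.1. No posterior distribution has to be computed for a profile that mixes honest agents and liars, and no likelihood-ratio lemma for the number of positive reports is needed. The same calculation accommodates every $\varepsilon>0$. That matters, since Proposition 4.4 fails for negligible $\varepsilon$.

We have not revisited JF's separate results on partial coalitions and sybil attacks. Like JF, we consider only pure strategies. It would be interesting to know whether a version of Lemma 4.1 holds for references who randomize.

## 7. Conclusion

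The collusion resistance of near-agreement payments follows from the monotonicity of one ratio. Table 1 compares the original statements with those proved here.

| Statement in JF | Proved here | Scope |
|---|---|---|
| JF-4.2: unique symmetric NE | Propositions 4.1, 4.2 | every prior for which any scheme achieves it |
| JF-4.6: excluded profiles | Proposition 4.3 | every prior, $N\ge4$ and $x,y,\varepsilon>0$ |
| JF-4.5: Pareto-optimality, $N=4$ | Proposition 4.4 | every prior, with $\varepsilon=\frac37\min(x,y)$ |
| Pareto-optimality, $N>4$ | Proposition 4.5 | every prior, with one added bonus |

Table 1: The original statements and their counterparts.

## Appendix A. The Case $\alpha\beta=1$ of Proposition 4.2

Exchanging 0 and 1 if necessary, assume $m_0\ge m_N$. Describe a scheme by the vector $w(n)=\binom{N-1}{n}\big(\tau(1,n)-\tau(0,n)\big)$. Every real vector arises from nonnegative payments. Against honest references, $G_o(w)=\sum_nw(n)m_{n+o}$. Against lying references, the value of $G_0$ is $L(w)=\sum_nw(n)m_{N-1-n}$. It suffices to find $w$ with
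$$G_0(w)<0<G_1(w),\qquad L(w)<0,\qquad w(0)\ge0\ge w(N-1),$$
since a small perturbation then makes the last two inequalities strict.

The basic scheme with $x/y=\beta=1/\alpha$ has $G_0<0$, $G_1=L=0$ and $w(0)=w(N-1)=0$. We add to it a small positive multiple of a vector $\delta$ with $G_1(\delta)>0>L(\delta)$ and $\delta(0)=0\ge\delta(N-1)$.

If the linear forms $G_1$ and $L$ are not proportional on the coordinates $1,\dots,N-2$, there is such a $\delta$ supported on these coordinates.

Otherwise $m_{N-k}=\kappa m_k$ for $2\le k\le N-1$ and some $\kappa>0$. Taking $k=2$ and $k=N-2$ gives $\kappa=1$. Since the prior is not mirror-symmetric, $m_0>m_N$. Put $\delta(N-1)=-1$ and $\delta(N-2)=(m_0+m_N)/(2m_1)$, with all other coordinates zero. Then $G_1(\delta)=-L(\delta)=(m_0-m_N)/2>0$. $\square$

Priors of this kind exist: add a type with $p=0$ to the mirror-symmetric example of Section 2. The scheme just constructed works for all nearby priors at bounded cost, whereas (2) diverges as $\alpha\beta\to1$. So JF's remark that (2) minimizes the cost holds within the family of Section 4.1, but not among all schemes.

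## Appendix B. The Consensus Reward Cannot Be Neglected

Let $N\ge4$. Give probability $1-\eta$ to a type with $p=0$, and probability $\eta/2$ to each of two types with $1/2<p<1$. Then $m_0\to1$ as $\eta\to0$, while $m_1<\dots<m_N$ are proportional to $\eta$. Hence $\alpha=m_{N-2}/m_1>1$ and $\beta=m_{N-1}/m_2$ do not depend on $\eta$.

Normalize $y=1$. In the basic scheme, honesty is an NE only if $1<\alpha\le x\le\beta$, and it pays $W=(N-1)(xm_1+m_{N-1})$. Consider the profile with one always-0 agent and $N-1$ liars.

The always-0 agent has
$$G_0=(N-1)(m_1-xm_{N-2})<0,\qquad G_1=(N-1)(m_2-xm_{N-1})<0,$$
and earns $(N-1)x(m_{N-2}+m_{N-1})>W$.

For small $\eta$, uniformly in $x\in[\alpha,\beta]$, each liar has
$$G_0=m_0+m_1-(N-2)x(m_{N-3}+m_{N-2})>0,$$
$$G_1=m_1+m_2-(N-2)x(m_{N-2}+m_{N-1})<0,$$
and earns at least $m_0>W$.

This profile is thus a strict NE that every agent prefers to honesty. Fix such an $\eta$. All the inequalities are strict on the compact interval $[\alpha,\beta]$, and in the consensus scheme honesty is an NE only for $x$ within $O(\varepsilon)$ of that interval. Consequently, for all sufficiently small $\varepsilon/y$, no choice of $x$ makes honesty a Pareto-optimal NE. By continuity, the same holds when the type $p=0$ is replaced by one with a sufficiently small $p>0$. $\square$
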